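# A Short Correctness Proof for Scalable Actor Termination Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deferred reference listing (DRL), due to Plyukhin and Agha, detects terminated actors from local snapshots taken at unrelated times, with no constraint on message order. Its correctness theorem says that a *finalized* set of snapshots contains only terminated actors (safety), and that every terminated actor eventually belongs to such a set (liveness). The published safety proof maintains chains of unreleased references through the transitions of the protocol, and then maintains a second invariant about the snapshots. We give a proof that needs neither invariant. It follows the *ancestry* of a reference, which never changes, and its only counting step is that two nested finite sets of equal size coincide. We also prove liveness without induction on time. Both proofs cover the full protocol, including the deletion of obsolete facts and communication with external actors.

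**Keywords:** actors, termination detection, garbage collection, reference listing, message counting

## 1 Introduction

In the actor model [1], processes called *actors* exchange asynchronous messages, create other actors, and pass references to one another. An actor that is idle and can never get another message is *terminated*, and its resources may be reclaimed.

The DRL protocol of Plyukhin and Agha [8] finds such actors without coordination. Each actor records some facts about references, counts its messages, and occasionally publishes a *snapshot* of this information. A set of snapshots is *finalized* if every apparently unreleased reference into the set is held within the set and has matching send and receive counts. The main result of [8] is that this test is safe and live.

A proof of safety has to overcome three obstacles:

1. (*Partial knowledge*) An actor need not know who holds references to it.
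2. (*Forgetting*) Facts and counters are deleted once a reference has been released.
3. (*Inconsistency*) The snapshots are taken at different times and messages overtake each other, so equal counts need not count the same messages.

The proof in [8] meets the first two with the *Chain Lemma*, an invariant established by an induction over events with seven cases. It meets the third with another induction over events, having a two-clause invariant and six cases. One of those cases contains two further lemmas, each split by the order of two snapshots, and a third induction along a chain.

Our proof uses one induction, on the order in which references were created, and one appeal to a first counterexample. Consider the first actor $B$ in a finalized set that wakes up after its snapshot. We show that if a reference to $B$ is known to the set, then its messages reached $B$ before that snapshot, and its copies are known too. There are two cases. If the reference was released before the snapshot, this is exactly what the release rule checks. Otherwise it is what the finalization test checks. Since $B$ knows its original references, all references to it are known, and no message is left to wake it.

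Sections 2 and 3 give background and discuss earlier work. Section 4 restates the protocol. Section 5 presents the *Ancestry Lemma*, and Section 6 derives safety and liveness. Section 7 concludes. The lemmas are proved in the Appendix directly from the transition rules, without using any earlier result.

## 2 Preliminaries

An actor is either *busy* or *idle*. A busy actor may send messages and spawn actors for as long as it likes. An idle actor may consume a message, and becomes busy if this is an *application message*. The protocol's own *control messages* leave it idle. A message is *undelivered*, or *in transit*, from when it is sent until it is consumed. Messages may be delivered in any order.

The actors running the protocol are *internal*, and all others are *external*. An internal actor whose address has reached an external actor is a *receptionist*. It remains one forever and may be sent a message from outside at any moment.

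Application code is not modelled, so any enabled event may occur.

## 3 Related Work

**Proofs for DRL.** The protocol, the finalization test and the two theorems come from [8]. The journal version [9] reformulates the test and adds algorithms for finding finalized subsets. It also derives safety from the Chain Lemma. Our Lemma 7 reproves the elementary bookkeeping of [8]. Our Lemma 4 is the completeness lemma of [8], with the same underlying observations but without the induction. The main new step is Lemma 2.

**Message Counting.** For global termination, Mattern's channel counting method [5] compares send and receive counts over a cut that need not be consistent. Examining the first process to wake up after the cut is the classical way to justify such tests, and we borrow it. Lai and Yang [3], Marzullo and Sabel [4], and Schiper and Sandoz [11] study which stable properties can be detected from uncoordinated or partial snapshots. The additional difficulty in DRL is that the channels into the set must be discovered from snapshots that have forgotten some of them.

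**Reference Tracking.** Organizing references by which was copied from which is an old idea. It underlies Goldberg's generational reference counting [2] and Piquer's indirect reference counting [6]. The chains of [8] are paths of unreleased references in this family tree. We keep the whole tree, released references included, as a device of the proof.

**Later Collectors.** Plyukhin's thesis [7] and the CRGC collector [10] extend this line of work to systems with faults. As we recall it, the analysis of CRGC also reasons about past acquaintances as well as present ones. It concerns a different protocol, and we have not compared the arguments in detail.

## 4 The Semantic Model

This section restates the transition system of [8] in words.

### 4.1 Overview

A *refob* (reference object) $x : A \to B$ has an *owner* $A$, a *target* $B$, and a globally unique token $x$. Tokens and addresses are never reused.

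Each internal actor has a *knowledge set*. It contains facts of the forms $\mathsf{Active}(x)$, $\mathsf{Created}(x)$, $\mathsf{Released}(x)$ and $\mathsf{CreatedUsing}(x,z)$, together with counters $\mathsf{sent}(x)$ and $\mathsf{recv}(x)$. An absent counter has value zero.

Application messages have the form $\mathsf{app}(x,R)$, where $R$ is a set of refobs owned by the recipient. Control messages have the forms $\mathsf{info}(x,z)$ and $\mathsf{release}(x,n)$. All three travel *along* $x$ to its target. We call the $\mathsf{app}$ and $\mathsf{info}$ messages *counted*.

A *configuration* specifies the states of the internal actors, the undelivered messages, the receptionists and the external actors. An *execution* is a sequence of events $e_1,e_2,\dots$ from the initial configuration. "At time $t$" refers to the configuration after $e_t$, and "by time $t$" to the events $e_1,\dots,e_t$.

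### 4.2 Initial Configuration

Initially there is one busy internal actor $A$ and one external actor $E$, with no messages or receptionists. There are two refobs, $x:A\to E$ and $y:A\to A$, and $A$ holds $\mathsf{Active}(x)$, $\mathsf{Active}(y)$ and $\mathsf{Created}(y)$.

### 4.3 Standard Actor Operations

- **Spawn.** A busy actor $A$ creates a busy actor $B$ and refobs $x:A\to B$ and $y:B\to B$. It gains $\mathsf{Active}(x)$, while $B$ starts with $\mathsf{Created}(x)$, $\mathsf{Created}(y)$ and $\mathsf{Active}(y)$.
- **Send.** A busy actor $A$ holds $\mathsf{Active}$ facts for $x:A\to B$ and for zero or more refobs $y_i:A\to C_i$. It creates refobs $z_i:B\to C_i$, gains the facts $\mathsf{CreatedUsing}(y_i,z_i)$, increments $\mathsf{sent}(x)$, and sends $\mathsf{app}(x,\{z_i\}_i)$.
- **Receive.** An idle actor consumes $\mathsf{app}(x,R)$, increments $\mathsf{recv}(x)$, gains $\mathsf{Active}(z)$ for each $z\in R$, and becomes busy.
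- **Idle.** A busy actor becomes idle.

In Send, we call $z_i$ a *child* of $y_i$. A child has the same target as its parent. The refobs to $B$ that come into existence together with $B$ are its *original* refobs.

### 4.4 Release Protocol

- **SendInfo.** A busy actor removes a fact $\mathsf{CreatedUsing}(x,z)$, increments $\mathsf{sent}(x)$, and sends $\mathsf{info}(x,z)$.
- **Info.** An idle actor consumes $\mathsf{info}(x,z)$, increments $\mathsf{recv}(x)$, and gains $\mathsf{Created}(z)$.
- **SendRelease.** A busy actor that holds $\mathsf{Active}(x)$ and no fact $\mathsf{CreatedUsing}(x,\cdot)$ sends $\mathsf{release}(x,n)$, where $n=\mathsf{sent}(x)$. It erases $\mathsf{Active}(x)$ and $\mathsf{sent}(x)$. This *deactivates* $x$.
- **Release.** An idle actor with $\mathsf{recv}(x)=n$ consumes $\mathsf{release}(x,n)$ and gains $\mathsf{Released}(x)$.
- **Compaction.** An idle actor holding both $\mathsf{Created}(x)$ and $\mathsf{Released}(x)$ erases them, together with $\mathsf{recv}(x)$.
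- **Snapshot.** An idle actor publishes its knowledge set. The configuration is unchanged.

Each refob is carried by at most one application message, so it is activated at most once. A refob between internal actors therefore moves in one direction through four states:

- *pending*, while the message carrying it is in transit (original refobs skip this state);
- *active*, while its owner holds its $\mathsf{Active}$ fact;
- *inactive*, while its $\mathsf{release}$ message is in transit;
- *released*, forever after that message is delivered.

### 4.5 Composition and Effects

- **In.** The environment sends $\mathsf{app}(\mathsf{null},R)$ to a receptionist. The token $\mathsf{null}$ belongs to no refob. The refobs in $R$ are new, and their targets are receptionists or external actors.
- **Out.** A message $\mathsf{app}(x,R)$ is delivered to an external actor. The internal targets of the refobs in $R$ become receptionists.
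- **InfoOut, ReleaseOut.** A control message addressed to an external actor is discarded.

A refob with an external owner is never deactivated or released. An actor can become a receptionist only after such a refob to it has been created.

### 4.6 Garbage

An internal actor is *terminated* if it is idle and has no undelivered message in the present configuration or in any configuration derivable from it.

An internal actor is *blocked* if it is idle, is not a receptionist, and has no undelivered message. A set of actors is *closed* if it contains the owner of every unreleased refob to one of its members. We call an actor *quiescent* if it belongs to a closed set of blocked actors.

In [8], termination and quiescence are treated as the same notion. They can differ while control messages are in transit (see the end of Section 6), so our theorems cover both.

## 5 Ancestry Lemma

Let $Q$ be a set of snapshots taken by distinct actors. We write $A\in Q$ if $A$ is one of them, $\Phi_A$ for its snapshot, and $t_A$ for the time it was taken.

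**Definition 1.** $Q$ *lists* a refob $x$ if some snapshot in $Q$ contains $\mathsf{Created}(x)$ or a fact $\mathsf{CreatedUsing}(\cdot,x)$, and none contains $\mathsf{Released}(x)$. The set $Q$ is *finalized* if, for every listed $x:A\to B$ with $B\in Q$:

- $A\in Q$ and $\mathsf{Active}(x)\in\Phi_A$; and
- $\mathsf{sent}(x)$ in $\Phi_A$ equals $\mathsf{recv}(x)$ in $\Phi_B$.

*Remark.* "$Q$ lists $x$" is the judgment $Q\vdash\mathsf{Unreleased}(x)$ as it is used in the proofs of [8]. One could instead test for the absence of $\mathsf{Released}(x)$ in each snapshot separately. That lists more refobs and makes finalization harder, so our safety theorem covers that reading too.

For an example, let $A_1$ spawn $B$ and obtain $x_1:A_1\to B$. Let $x_2:A_2\to B$ be a child of $x_1$, and let $x_3$ be a child of $x_2$. Suppose that $B$ belongs to a finalized set, and that only $x_2$ is released by time $t_B$.

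Since $B$ was born knowing $x_1$, the set includes $A_1$. Either $A_1$'s snapshot mentions $x_2$, or $A_1$ has already reported $x_2$ in a counted message. In turn, $B$ could not have released $x_2$ without first hearing of $x_3$. Knowledge thus passes from parent to child whether or not the parent has been released. There is no need to repair the path $x_1,x_2,x_3$ when $x_2$ disappears. In general, this reasoning gives the following.

**Lemma 2 (Ancestry Lemma).** *Let $Q$ be finalized, let $B\in Q$, and let $t\ge t_B$. Suppose that, up to and including time $t$, no actor in $Q$ has been busy after its own snapshot. Then at time $t$ the actor $B$ is blocked, and every unreleased refob to $B$ is owned by an actor in $Q$.*

The other snapshots in $Q$ may be taken before or after time $t$.

## 6 Termination Detection

Safety follows because the hypothesis of the Ancestry Lemma cannot fail for a first time.

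**Theorem 3 (Safety).** *Let $Q$ be a finalized set of snapshots taken by time $t_f$. Then every actor in $Q$ is terminated and quiescent at $t_f$.*

*Proof.* Continue the execution beyond $t_f$ in any way. Suppose that $e_{t+1}$ is the first event to make some $B\in Q$ busy after its snapshot. This event is a Receive, so $B$ has an undelivered message at time $t\ge t_B$. But Lemma 2 applies at $t$ and says that $B$ is blocked.

Hence there is no such event, and Lemma 2 applies to every $B\in Q$ at every $t\ge t_f$. The actors in $Q$ therefore form a closed set of blocked actors at $t_f$ and throughout every continuation. ∎

For liveness we need two facts: current snapshots of a closed set of blocked actors pass the test, and garbage ends up in such a set.

**Lemma 4.** *Let $S$ be a closed set of blocked actors at time $t$. Let $Q$ consist of one snapshot of each member, taken by time $t$. If each member performs only Compaction and Snapshot events between its snapshot and $t$, then $Q$ is finalized.*

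**Lemma 5.** *A closed set of blocked actors remains closed and blocked. If every control message is eventually delivered, then every terminated actor eventually becomes quiescent.*

**Theorem 6 (Liveness).** *Suppose that each Idle, Info or Release event is eventually followed by a snapshot of the same actor. Then every quiescent actor eventually belongs to a finalized set of snapshots. So does every terminated actor, provided that control messages are eventually delivered.*

*Proof.* By Lemma 5, in both cases the actor belongs to a finite set $S$ that is closed and blocked from some time on. Each member therefore has a last event other than Compaction and Snapshot. That event leaves it idle, so it is an Idle, Info or Release event, and a snapshot follows it. Once all these snapshots have been taken and $S$ is closed and blocked, Lemma 4 applies. ∎

*Remark.* Eventual delivery is the usual fairness assumption for actors [1]. It is not needed for quiescent actors, which are the ones the liveness argument of [8] treats. For terminated actors it cannot be dropped. Let the initial actor spawn $A$, let $A$ spawn $B$, let both become idle, and let the initial actor deactivate its refob to $A$. Now $B$ is terminated. But $A$ is not blocked until the $\mathsf{release}$ message arrives. Until then $B$ is not quiescent, and by Theorem 3 it belongs to no finalized set.

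## 7 Conclusion and Future Work

We have proved that DRL is safe (Theorem 3) and live (Theorem 6) without the Chain Lemma. Each obstacle from the introduction is met by one observation:

1. *Partial knowledge* suffices, because being known passes from a refob to its children.
2. *Forgetting* is harmless, because a refob is released only after its messages have arrived and its children have been reported.
3. *Inconsistency* cannot distort the counts before the first actor wakes up, because until then every message counted by its receiver is also counted by its sender.

We have not treated the search for maximal finalized subsets, for which see [9]. Natural next steps are to mechanize the proof and to see whether it extends to the fault models of [7, 10].

## References

[1] G. Agha, I. A. Mason, S. F. Smith, and C. L. Talcott. A foundation for actor computation. *Journal of Functional Programming*, 7(1):1–72, 1997.

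[2] B. Goldberg. Generational reference counting: a reduced-communication distributed storage reclamation scheme. In *PLDI*, 1989.

[3] T. H. Lai and T. H. Yang. On distributed snapshots. *Information Processing Letters*, 25:153–158, 1987.

[4] K. Marzullo and L. S. Sabel. Efficient detection of a class of stable properties. *Distributed Computing*, 8(2):81–91, 1994.

[5] F. Mattern. Algorithms for distributed termination detection. *Distributed Computing*, 2(3):161–175, 1987.

[6] J. M. Piquer. Indirect reference counting: a distributed garbage collection algorithm. In *PARLE*, LNCS 505, pages 150–165, 1991.

[7] D. Plyukhin. *Fault-Tolerant and Fault-Recovering Garbage Collection for the Actor Model: A Collage-Based Approach*. PhD thesis, University of Illinois Urbana-Champaign, 2024.

[8] D. Plyukhin and G. Agha. Scalable termination detection for distributed actor systems. In *CONCUR*, 2020. arXiv:2007.10553.

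[9] D. Plyukhin and G. Agha. A scalable algorithm for decentralized actor termination detection. *Logical Methods in Computer Science*, 18(1):39:1–39:35, 2022. arXiv:2104.05128.

[10] D. Plyukhin, G. Agha, and F. Montesi. CRGC: fault-recovering actor garbage collection in Pekko. In *PLDI*, 2025.

[11] A. Schiper and A. Sandoz. Strong stable properties in distributed systems. *Distributed Computing*, 8(2):93–103, 1994.

## A Appendix

### A.1 Basic Properties

To *use* a refob is to send a message along it or to create a child of it.

**Lemma 7.** *Let $x:A\to B$ be a refob with an internal target.*

**(P1)** *Only $A$ uses $x$, and only while $A$ is a busy internal actor and $x$ is active.*

**(P2)** *While $x$ is active, $A$'s counter $\mathsf{sent}(x)$ is the number of counted messages sent along $x$ so far. Until $x$ is released, $B$'s counter $\mathsf{recv}(x)$ is the number of them delivered so far.*

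**(P3)** *There is at most one record of the creation of $x$, and it moves only forward through the stages*

$$\mathsf{CreatedUsing}(y,x)\text{ at the owner of }y\ \longrightarrow\ \mathsf{info}(y,x)\text{ in transit}\ \longrightarrow\ \mathsf{Created}(x)\text{ at }B\ \longrightarrow\ \text{erased}.$$

*The record is erased only after $x$ is released. Only $B$ ever holds $\mathsf{Released}(x)$, and it does so exactly from the release of $x$ until that erasure, if any.*

**(P4)** *By the time $x$ is released, every message ever sent along $x$ has been delivered. These include $\mathsf{info}(x,z)$ for every child $z$ that $x$ ever has.*

*Proof.* (P1) Send and SendRelease require $\mathsf{Active}(x)$. SendInfo requires a fact $\mathsf{CreatedUsing}(x,\cdot)$, which is gained while $x$ is active and prevents its deactivation. All three rules require a busy actor.

(P2) The counters start at zero and are incremented exactly at the stated events. The first is erased only when $x$ is deactivated, and the second only by a Compaction after $x$ is released.

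(P3) The record of a child starts at the first stage, and that of an original refob at the third. A refob introduced by In has none. The arrows are SendInfo, Info and Compaction, each of which consumes the previous stage. The fact $\mathsf{Released}(x)$ is added only on delivery of the unique $\mathsf{release}$ message for $x$. Compaction requires this fact and is the only rule that removes it.

(P4) By (P1), $x$ is never used after $\mathsf{release}(x,n)$ is sent. By (P2), $n$ is thus the total number of counted messages along $x$, and Release waits for all $n$ to be delivered. SendRelease in turn waits until each fact $\mathsf{CreatedUsing}(x,z)$ has been exchanged for $\mathsf{info}(x,z)$. ∎

### A.2 Ancestry Lemma

*Proof of Lemma 2.* The hypothesis and (P1) give:

> $(*)$ Any use of a refob that an actor $A\in Q$ makes by time $t$ occurs before $t_A$.

Call a refob $x$ to $B$ *known* if $B$ has held $\mathsf{Created}(x)$ at some time up to $t_B$, or if a fact $\mathsf{CreatedUsing}(\cdot,x)$ occurs in $Q$. We claim that every known $x:A\to B$ has three properties:

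- **(a)** $x$ is released by $t_B$ or $A\in Q$; in either case $A$ is internal.
- **(b)** Every message sent along $x$ by time $t$ is delivered by $t_B$.
- **(c)** Every child of $x$ created by time $t$ is known.

*Case 1: $x$ is released by $t_B$.* Then (a) holds, and (P4) gives (b) and (c).

*Case 2: $x$ is not released by $t_B$.* By (P3), no snapshot contains $\mathsf{Released}(x)$, and $B$ has not erased $\mathsf{Created}(x)$ by $t_B$. As $x$ is known, $Q$ lists it. Since $Q$ is finalized, $A\in Q$ and $x$ is active at $t_A$, which gives (a). The two counters also agree, so by (P2) the finite sets

$$U=\{\text{counted messages along }x\text{ sent by }t_A\},\qquad V=\{\text{counted messages along }x\text{ delivered by }t_B\}$$

have the same size. A message in $V$ was sent by $t_B\le t$, so $(*)$ puts it in $U$. Hence $U=V$.

For (b), a message sent along $x$ by time $t$ was sent before $t_A$, by $(*)$. It is not a $\mathsf{release}$ message, because $x$ is still active at $t_A$. So it lies in $U=V$.

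For (c), a child $z$ created by time $t$ was likewise created before $t_A$. Either $\mathsf{CreatedUsing}(x,z)$ is still in $\Phi_A$, or $\mathsf{info}(x,z)$ lies in $U=V$. Either way $z$ is known. This proves the claim.

Now every refob to $B$ created by time $t$ is known, by induction on its time of creation. An original refob is known because $B$ starts with its $\mathsf{Created}$ fact. A child is known by (c). The only other source of refobs is In, which requires $B$ to be a receptionist already. That needs an earlier refob to $B$ with an external owner, which the induction hypothesis and (a) exclude.

By (a) again, $B$ is not a receptionist at time $t$, and every refob to $B$ that is unreleased at $t$ has its owner in $Q$. Every message sent to $B$ by time $t$ therefore travelled along a known refob, and by (b) it has been delivered. Finally, $B$ is idle by hypothesis, so it is blocked. ∎

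### A.3 Termination Detection

*Proof of Lemma 4.* Let $Q$ list $x:A\to B$, where $B\in S$.

Suppose that $x$ is released by time $t$, and hence by $t_B$. Since $\mathsf{Released}(x)\notin\Phi_B$, (P3) shows that the record of $x$ was erased by $t_B$. So no snapshot contains $\mathsf{Created}(x)$. Nor does any contain $\mathsf{CreatedUsing}(\cdot,x)$, for its holder would still hold that record at time $t$. This contradicts the listing of $x$.

Thus $x$ is unreleased at $t$, and $A\in S$ because $S$ is closed. Neither $A$ nor $B$ has an undelivered message at $t$. Hence $x$ is neither pending nor inactive, so it is active, and by (P2) its two counters agree. Compaction affects only released refobs, so $\Phi_A$ and $\Phi_B$ show the same $\mathsf{Active}$ fact and the same counters. ∎

*Proof of Lemma 5.* Call a set of internal actors *dormant* if:

- its members are idle, are not receptionists, and have no undelivered application messages; and
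- every refob to a member is owned by a member or has been deactivated.

No event can make a member busy. By (P1) and the rule In, none can send a member a message or create a refob to it. None can make a member a receptionist, since that needs a refob with an external owner, and these are never deactivated. So a dormant set stays dormant and is sent no further messages.

An inactive refob has its $\mathsf{release}$ message in transit. The closed sets of blocked actors are therefore exactly the dormant sets with no undelivered messages. This proves the first assertion.

For the second, it suffices to place each terminated actor in a dormant set, since the finitely many control messages to that set are eventually delivered. Let $S$ consist of the internal actors that are idle now and in every derivable configuration. It contains every terminated actor. No member has an undelivered application message or can become a receptionist, since it could then be made busy.

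Let $x:A\to C$ be a refob that has not been deactivated, with $C\in S$. The owner $A$ is internal, since otherwise $C$ is a receptionist or can become one by Out. Suppose $A\notin S$. Then we can reach a configuration in which $A$ is busy and $x$ is active. If $x$ is pending, let $A$ become idle if necessary and receive it. If $x$ is active, follow a continuation up to the first moment at which $A$ is busy. Now $A$ can send an application message along $x$ and $C$ can receive it, contradicting $C\in S$. Hence $A\in S$, and $S$ is dormant. ∎
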